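# Universal Relations for a Fermi Gas with Dipolar and $p$-wave Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the $p$-wave contact relations to a three-dimensional gas of identical fermions whose interaction has a dipolar $1/r^3$ tail, for which the effective-range expansion does not exist. The two adiabatic theorems survive, with a scattering volume that runs logarithmically, and a third governs the dipole strength. The running produces an anomaly in the pressure and virial relations, and a universal $k_F^5\ln k_F$ term in the energy per particle of a dilute gas. Near resonance, the momentum distribution acquires terms $\sim1/k$ and $\sim1/k^3$, and the radio-frequency spectrum acquires a frequency-independent term. Far from resonance, the leading momentum tail is $1/k^6$ instead of $1/k^2$. We give the coefficients of these terms in closed form. The known relations follow when the dipole moment vanishes.

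*Introduction.* In a Fermi gas with short-range $s$-wave interactions, a single quantity, the contact, links thermodynamics to the tails of correlation functions [1–4]. Yu, Thywissen, and Zhang showed that a $p$-wave resonance requires two contacts, $C_v$ and $C_R$, conjugate to the scattering volume $v$ and the effective range $R$ [5]. Yoshida and Ueda obtained the first of these independently [6], and both have been measured in $^{40}$K [7]. Later work treated the center-of-mass motion of pairs in full [8] and allowed for anisotropic short-range forces [9].

These theories rest on the expansion $k^3\cot\delta=-1/v-k^2/R$. It fails for magnetic lanthanides [10] and for polar molecules near field-linked resonances [11], because a dipolar tail gives phase shifts proportional to $k$ in all partial waves [12]. Hofmann and Zwerger derived contact relations for dipolar gases in two dimensions, and identified this threshold behavior as an obstacle in three [13]. Cherny obtained an adiabatic theorem and short-distance asymptotics for three-dimensional dipolar bosons [14]. For two particles, Crubellier *et al.* generalized the $p$-wave scattering volume by extracting a constant term from the threshold wave function [15]. To our knowledge, the $p$-wave contact relations have not been derived in the presence of a dipolar tail.

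In this Letter we derive them for an arbitrary dipolar anisotropy. We obtain three adiabatic theorems [Eqs. (14) and (15)], the pressure and virial relations [Eq. (16)], the momentum distribution [Eqs. (19)–(22)], and the radio-frequency (rf) spectrum including dipolar final-state interactions [Eq. (24)]. For $k\gg(k_F^2/|D|)^{1/3}$, where $D$ is the dipole length, the main correction to the $1/k^2$ tail is a new dipolar term and not the $C_R$ term of Ref. [5].

We follow the strategy of Refs. [3–5]. The definition of $v$ adapts the idea of Ref. [15], and the regularized dipolar energy adapts that of Ref. [13]. We set $\hbar=M=1$, where $M$ is the atomic mass.

*General Formulation.* We begin with two atoms, with relative Hamiltonian $h=-\nabla^2+U(\mathbf r)$. Beyond a radius $r_0$,

$$U=V(\mathbf r)\equiv\frac{q(\hat r)}{r^3},\qquad q(\hat r)=\hat r\cdot Q\hat r, \tag{1}$$

where $Q$ is a real, symmetric, traceless matrix with the dimension of length. Dipoles of moment $d$ along $\hat z$ have $Q=D\,\mathrm{diag}(1,1,-2)$ with $D=Md^2/\hbar^2$. Unequal transverse eigenvalues describe molecules dressed by elliptically polarized microwaves.

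Inside $r_0$, the potential is arbitrary, except that it is symmetric under reflection in the principal planes of $Q$. We choose $r_0\gtrsim|Q|$ and make no expansion in $Q/r_0$.

Let $Y_m$ be the normalized $\ell=1$ harmonics along the principal axes, and $Q_m$ the corresponding eigenvalues. With axial symmetry one may use $Y_{1m}$ instead. The three channels $m$ are not coupled, but each contains all odd $\ell$. In particular,

$$qY_m=\tfrac25Q_mY_m+(\text{an }\ell=3\text{ harmonic}). \tag{2}$$

For $r>r_0$ we solve $h\psi=\epsilon\psi$ in powers of $Q/r$ and $\epsilon r^2$. We use $\nabla^2[r^sy(\hat r)]=r^{s-2}[s(s+1)-\Lambda]y$, where $\Lambda$ is the squared angular momentum. The bracket vanishes when $s=\ell$ or $s=-\ell-1$. The corresponding term then needs a factor $\ln(r/b)$, with $b$ an arbitrary length, since $\nabla^2[r^s\ln r\,Y_\ell]=(2s+1)r^{s-2}Y_\ell$ for these $s$.

The two series that start in the $p$-wave are

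$$g_m=Y_m\left\{\frac1{r^2}+\frac{Q_m-q}{6r^3}+\epsilon\left[\frac12-\frac{2q+Q_m}{36\,r}\right]\right\}+\cdots, \tag{3}$$

$$f_m=rY_m+y_1+\frac{y_2}{r}+\frac{y_3+\left[\kappa_m-\frac{\tau_m}{3}\ln\frac rb\right]Y_m}{r^2}+\cdots. \tag{4}$$

Equation (3) omits terms of second order in $Q/r$ or in $\epsilon r^2$. Equation (4) omits terms of fourth order in $Q/r$ or first order in $\epsilon r^2$. The angular functions are

$$y_1=-\frac{(q+2Q_m)Y_m}{12},\qquad y_2=-\Lambda^{-1}qy_1,\qquad y_3=(2-\Lambda)^{-1}(qy_2-\tau_mY_m), \tag{5}$$

with $y_3$ orthogonal to $Y_m$. We set all free homogeneous terms to zero, except for the constant $\kappa_m$, which is fixed below.

The equation for $y_3$ is solvable only if $\tau_m=\langle Y_m|q|y_2\rangle=\langle y_1|q|y_1\rangle$. With weight $|Y_m|^2$, the angular averages of $q$, $q^2$, and $q^3$ are

$$\frac{2Q_m}5,\qquad \frac{2\,\mathrm{tr}Q^2+8Q_m^2}{35},\qquad \frac{8\,\mathrm{tr}Q^3+12Q_m\mathrm{tr}Q^2+48Q_m^3}{315}.$$

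The Cayley–Hamilton identity $Q_m^3=\frac12Q_m\mathrm{tr}Q^2+\frac13\mathrm{tr}Q^3$ then gives

$$\tau_m=\frac{Q_m\,\mathrm{tr}Q^2}{90}+\frac{2\,\mathrm{tr}Q^3}{315}. \tag{6}$$

For aligned dipoles, $\tau_0=-6D^3/35$ and $\tau_{\pm1}=D^3/35$.

Let $u_m(\mathbf r;\epsilon)$ be the solution that is regular at the origin and contains no growing series other than $f_m$. It is understood as a power series in $\epsilon$. For $r>r_0$,

$$u_m=g_m-\frac{w_m(\epsilon)}3f_m+(\text{decaying series with }\ell\ge3),\qquad w_m=\frac1{v_m}+\frac{\epsilon}{R_m}+\cdots. \tag{7}$$

This defines $v_m$ and $R_m$. At $Q=0$ one has $w=-k^3\cot\delta$, so they reduce to the parameters of Ref. [5]. At $\epsilon=0$, the coefficient of $Y_m/r^2$ in the physical solution, relative to that of $rY_m$, cannot depend on $b$. Hence

$$\frac{dv_m}{d\ln b}=\frac{\tau_m}{9}. \tag{8}$$

The resonance position $v_m^{-1}=0$ is independent of $b$. We take $b\sim r_0$.

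We next vary the potential, allowing both a short-range change and an overall rescaling $\delta Q=Q\,\delta\lambda$. At fixed $\epsilon$ we have $(h-\epsilon)\delta u=-\delta U\,u$. Green's identity on a ball of radius $L>r_0$ gives

$$\int_{r<L}d^3r\,\delta U|u|^2=W_L[u,\delta u],\qquad W_L[\phi,\chi]\equiv\oint_{r=L}dS\,(\phi^*\partial_r\chi-\chi\,\partial_r\phi^*). \tag{9}$$

The right side is a series in powers of $L$ and of $\ln(L/b)$. We call the term containing neither its finite part, FP.

Each Wronskian is a series in $Q/L$ and $\epsilon L^2$, multiplied by $L^{-3}$, $L^0$, or $L^3$ for $g$–$g$, $g$–$f$, or $f$–$f$ products. Counting powers of $L$ shows which terms have a finite part:

1. The change of $w$ gives $-\frac13\delta w\,W_L[g,f]=-\delta w\,[1+O(\epsilon Q^2)]$.
2. The change of $Q$ gives $O(\epsilon^2Q)$ in $g$–$g$ products and $O(w\epsilon Q^2)$ in $g$–$f$ products. These are smaller than $\epsilon/R$ and $w$ by a factor $\epsilon r_0^2$.
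3. The $\ell\ge3$ series contribute only from order $\epsilon^2$.
4. The $f$–$f$ product contributes at order $Q^3$.

To evaluate the last term, let $f^{(j)}$ be the term of order $Q^j$ in Eq. (4). Then

$$\mathrm{FP}\,W_L[f,\partial_\lambda f]=\mathrm{FP}\left(3W_L[f^{(0)},f^{(3)}]+W_L[f^{(1)},f^{(2)}]\right)=-9\kappa_m-\tau_m-\langle y_1|y_2\rangle .$$

We choose $\kappa_m=-(\tau_m+\langle y_1|y_2\rangle)/9$, so that it vanishes. Up to relative corrections of order $\epsilon r_0^2$, we obtain

$$\mathrm{FP}\int_{r<L}d^3r\,\delta U|u_m|^2=-\delta v_m^{-1}-\epsilon\,\delta R_m^{-1}. \tag{10}$$

We now turn to a stationary state $\Psi$ of $N$ fermions with energy $E$, volume $\Omega$, and density $n=k_F^3/6\pi^2$, where $k_Fr_0\ll1$. Let atoms 1 and 2 have separation $\mathbf r$, center of mass $\mathbf X$, and total momentum $\mathbf K$. When $r$ is small compared with their distance $r'$ from the other atoms, the Schrödinger equation reads $h\Psi=\hat\epsilon\Psi$, with

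$$\hat\epsilon=E-\tfrac14\mathbf K^2-2V_{\rm trap}(\mathbf X)-2\sum_{j\ge3}U(\mathbf X-\mathbf r_j)-H_{N-2}.$$

Here $H_{N-2}$ is the Hamiltonian of the remaining atoms. The long-range field of those atoms is contained in $\hat\epsilon$, which commutes with $h$. Only the tidal terms $\sim r^2Q/r'^5$ have been dropped. Their sum converges absolutely at large $r'$, and for $r'\sim1/k_F$ their relative effect is $(k_Fr)^4k_FQ$. The long range of the force therefore does not spoil the factorization

$$\Psi\simeq\sum_mu_m(\mathbf r;\hat\epsilon)A_m\simeq\sum_m\left[g_m(\mathbf r;\hat\epsilon)A_m+f_mS_m\right],\qquad S_m=-\tfrac13w_m(\hat\epsilon)A_m, \tag{11}$$

where $A_m$ depends on $\mathbf X,\mathbf r_3,\dots,\mathbf r_N$, and the second form holds for $r\gg r_0$.

Equation (11) is the usual scale separation of contact theory [3–5], and it is our only many-body approximation. It presumes pair energies of order $E_F=k_F^2/2$, negligible losses, and no further resonance in higher partial waves or in larger clusters. It omits growing $\ell\ge3$ waves, which are suppressed by $(k_Fr)^2$, and configurations with a third atom nearby. Our error estimates are power counting for $R\sim r_0$, up to logarithms. They are not mathematical bounds.

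The two contacts are

$$C_v^{(m)}=N(N-1)\langle A_m|A_m\rangle,\qquad C_R^{(m)}=N(N-1)\,\mathrm{Re}\langle A_m|\hat\epsilon A_m\rangle. \tag{12}$$

We abbreviate $C_w=C_v/v+C_R/R$ and $C_S=C_v/9v^2$, suppressing $m$ where no confusion arises. Far from resonance, $C_S=N(N-1)\|S\|^2$, which remains finite at $v=0$.

For explicit formulas we assume that the state shares the reflection or axial symmetry of $Q$ and is invariant under inversion. Let $G(\mathbf r)$ be the pair density integrated over $\mathbf X$. To first order in $Q$ and $\hat\epsilon$, its singular part is

$$G=\sum_m|Y_m|^2\left[\frac{(Q_m-q)C_v}{3r^5}+\frac{C_v}{r^4}+\frac{(2Q_m-5q)C_R}{18r^3}+\frac{C_R+qC_w/6}{r^2}-\frac{2C_w}{3r}\right]. \tag{13}$$

The Hellmann–Feynman theorem gives $\delta E=\frac12\int d^3r\,\delta U\,G$. We split the integral at $r_0\ll L\ll1/k_F$. The sum is independent of $L$, so we may take the finite part of each piece. Equations (10) and (11) evaluate the inner piece, and the outer piece contains only $V\delta\lambda$. This yields three adiabatic theorems:

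$$\frac{\partial E}{\partial v_m^{-1}}=-\frac{C_v^{(m)}}2,\qquad \frac{\partial E}{\partial R_m^{-1}}=-\frac{C_R^{(m)}}2, \tag{14}$$

$$\frac{\partial E}{\partial\lambda}=E_d\equiv\frac12\,\mathrm{FP}\int_{r>L}d^3r\,V(\mathbf r)G(\mathbf r). \tag{15}$$

Each derivative is taken at fixed $b$ and fixed values of the other parameters. In thermal equilibrium, $E$ is replaced by the free energy. The scattering of higher partial waves takes place at long distance, where $U$ is known, and its effect on the energy is accounted for by $E_d$.

For the pressure, consider the dilation $U(\mathbf r)\to s^{-2}U(\mathbf r/s)$, and let $\Theta=dE/d\ln s$. Scaling all lengths together gives the exact identities

$$P=\frac{2E+\Theta}{3\Omega},\qquad E=2\langle V_{\rm trap}\rangle-\frac\Theta2. \tag{16}$$

The first holds in a container of fixed shape, and the second in a harmonic trap. The dilation sends $Q\to sQ$, $v(b)\to s^3v(b/s)$, and $R\to sR$ to the present accuracy. Equations (8), (14), and (15) then give

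$$\Theta=E_d+\sum_m\left[\frac{3C_v^{(m)}}{2v_m}+\frac{C_R^{(m)}}{2R_m}-\frac{\tau_m}{2}C_S^{(m)}\right]. \tag{17}$$

The last term is a scale anomaly. Far from resonance, where $|v|\lesssim r_0^3$, it is of order $NE_F(k_FQ)^3$, comparable to the $C_v$ term when $Q\sim r_0$. The omitted terms there are of order $NE_F(k_Fr_0)^5$.

Close to resonance, the $C_v$ and $C_R$ terms are of order $NE_F$. Third atoms then leave an error of order $Nnr_0$, as they do for short-range forces, and this error is generically as large as $E_d$. Equation (15) and the anomaly are thus controlled only away from resonance.

*Momentum Distribution.* For $k_F\ll k\ll1/r_0$, the tail comes from the singular terms of Eq. (11). They are transformed with

$$\int d^3r\,e^{-i\mathbf k\cdot\mathbf r}\frac{Y_\ell(\hat r)}{r^s}=4\pi(-i)^\ell c_\ell(s)\,k^{s-3}Y_\ell(\hat k),\qquad c_\ell(s)=\frac{\sqrt\pi\,\Gamma\!\left(\frac{\ell+3-s}2\right)}{2^{s-1}\,\Gamma\!\left(\frac{\ell+s}2\right)}, \tag{18}$$

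continued analytically in $s$. We need $c_1=2,\frac\pi2,1,\frac\pi4,-\frac\pi{16}$ at $s=0,1,2,3,5$, and $c_3=8,\frac{3\pi}4,\frac\pi{16}$ at $s=0,1,3$. The logarithm in Eq. (4) is transformed by differentiating in $s$, with $c_1'(2)=\gamma_E-1$, where $\gamma_E$ is Euler's constant.

The region $r\lesssim r_0$ adds a function that is analytic and odd in $\mathbf k$. It starts at order $r_0^2kA$, so it corrects the leading term $A/k$ only at relative order $(kr_0)^2$.

Separating $\ell=1$ from $\ell=3$ with Eq. (2), we find that channel $m$ transforms into $-4\pi i\,\Phi_m$, where now $q=q(\hat k)$ and

$$\begin{aligned}\Phi_m={}&Y_m\left\{\left[\frac1k+\frac{\pi(q+2Q_m)}{96}\right]A_m+\left[\frac1{k^3}+\frac{\pi(q-Q_m)}{24k^2}\right]\hat\epsilon A_m+\frac{2(q-Q_m)}{3k^3}S_m\right\}\\&+\left\{\frac{\tilde y_2}{k^2}+\frac{\tilde y_3+\left[\kappa_m+\frac{\tau_m}3(\ln kb+\gamma_E-1)\right]Y_m}{k}\right\}S_m .\end{aligned} \tag{19}$$

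Here $\tilde y_j$ is $y_j$ with each $\ell$ component multiplied by $(-1)^{(\ell-1)/2}c_\ell(j-1)$. The term $A_m/k$ and the logarithm combine into $-3v_m(1/k)S_m/k$, with $v_m$ evaluated at the scale $1/k$. The dependence on $b$ cancels, as it must.

An atom with momentum $\mathbf k$ has relative momentum $\mathbf k-\mathbf K/2$. Summing over its $N-1$ possible partners gives

$$n_{\mathbf k}=\frac{16\pi^2}{\Omega}N(N-1)\Big\|\sum_m\Phi_m(\mathbf k-\mathbf K/2)\Big\|^2. \tag{20}$$

A third atom lies within a distance $1/k$ with probability $n/k^3$ and changes the amplitude by a fraction $kr_0$. The resulting relative error is $nr_0/k^2$. Equations (19) and (20) cover all values of $v$, and they simplify in two regimes.

For $k^2|v|\gg|Q|$, which includes the resonance, we expand to first order in $Q$:

$$\begin{aligned}n_{\mathbf k}=\frac{16\pi^2}{\Omega}\sum_m|Y_m|^2\Bigg[&\frac{\pi(q+2Q_m)C_v}{48\,k}+\frac{C_v}{k^2}+\frac{\pi(5q-2Q_m)C_R}{48\,k^3}\\&+\frac{2C_R-\frac49(q-Q_m)C_w}{k^4}\Bigg]+n^{\rm cm}_{\mathbf k}.\end{aligned} \tag{21}$$

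The center-of-mass term follows from expanding Eq. (20) to second order in $\mathbf K$:

$$n^{\rm cm}_{\mathbf k}=\frac{2\pi^2}{\Omega}N(N-1)\sum_{m,m',i,j}\langle A_m|K_iK_j|A_{m'}\rangle\,\partial_{k_i}\partial_{k_j}(\varphi_m^*\varphi_{m'}),$$

where $\varphi_m=Y_m[1/k+\pi(q+2Q_m)/96]$. At $Q=0$ this is the center-of-mass contribution discussed in Refs. [5,8].

The $1/k$ term involves no new many-body quantity. For aligned dipoles at angle $\theta$ to $\mathbf k$, it multiplies the $1/k^2$ tail by

$$1-\frac{\pi}{16}Dk\,(1+\cos^2\theta)\quad(m=0),\qquad 1+\frac{\pi}{16}Dk\sin^2\theta\quad(|m|=1).$$

The $1/k^3$ term is even in $\mathbf k$, unlike the term of that power found in Ref. [8], which vanishes under inversion symmetry. The $C_w$ term dominates the $1/k^4$ coefficient when $|Q/v|\gg k_F^2$. Closer to resonance, $C_w$ nearly cancels, and this term becomes as small as the omitted three-body terms.

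In the opposite regime, $k^2|v|\ll|Q|$, the $S_m/k^3$ term of Eq. (19) dominates:

$$n_{\mathbf k}=\frac{64\pi^2}{9\,\Omega k^6}\sum_mC_S^{(m)}|Y_m|^2(q-Q_m)^2,\qquad C_S^{(m)}=\frac29\frac{\partial E}{\partial v_m}. \tag{22}$$

The leading tail is then $1/k^6$, but its weight is still fixed by an adiabatic derivative. It persists at $v=0$, where the $1/k^2$ tail of the short-range theory disappears.

*Radio-frequency Spectroscopy.* Let the coupling $\Omega_{\rm rf}\int d^3r\,\psi_e^\dagger\psi$ transfer an atom to an empty internal state $e$. It does not act on the spatial wave function. A pair of energy $\epsilon$ therefore ends in an odd scattering state with $k^2=\omega+\epsilon$, where $\omega$ is the detuning.

We take the final interaction to be nonresonant, with a dipolar tail $Q'$ that has the same axes as $Q$. We consider $E_F,|R/v|\ll\omega\ll1/r_0^2$. To first order in the two tails, only the $\ell=1$ part of the overlap contributes to the angle-integrated rate. By Eq. (2), the tails act on it as $\eta/r^3$ and $\eta'/r^3$, with $\eta=2Q_m/5$ and $\eta'=2Q'_m/5$.

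Let $\psi_0=A(r^{-2}+\epsilon/2)+Sr$ be the radial pair function without its explicit $Q$ terms. Equation (18) gives

$$J\equiv\mathrm{FP}\int_0^\infty\frac{dr}r\,j_1(kr)\psi_0=A\left(\frac{\pi\epsilon}8-\frac{\pi k^2}{16}\right)+\frac Sk. \tag{23}$$

The overlap with a free final state is the $\ell=1$ part of Eq. (19), which can be written as $(Ak-\eta J)/(k^2-\epsilon)$.

The distortion of the final state adds $\eta'\,\mathrm{FP}\int dr\,j_1(kr)\,\xi(r)/r$, where $\xi$ is the outgoing free Green function applied to $\psi_0$:

$$\xi=\frac{\psi_0-Ak^2[n_1(kr)+ij_1(kr)]}{k^2-\epsilon},\qquad n_1(x)=\frac{\cos x}{x^2}+\frac{\sin x}x.$$

The subtracted wave is outgoing and cancels the $r^{-2}$ singularity. Its $j_1$ part only changes the phase of the overlap. Its $n_1$ part gives nothing, because

$$\mathrm{FP}\int_0^\infty\frac{dx}x\,j_1n_1=\mathrm{FP}\int_0^\infty dx\left[\frac{\sin2x}{2x^5}-\frac{\cos2x}{x^4}-\frac{\sin2x}{2x^3}\right]=\frac\pi6-\frac{2\pi}3+\frac\pi2=0.$$

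The overlap is thus $(Ak-\Delta_mJ)/\omega$, with $\Delta_m=\frac25(Q_m-Q_m')$. The short-range part of the final interaction enters only at relative order $\omega r_0^2$.

The golden rule gives $\Gamma_{\rm rf}=2\Omega_{\rm rf}^2N(N-1)\sum_m\langle k\,|Ak-\Delta_mJ|^2\rangle/\omega^2$. Inserting $k^2=\omega+\epsilon$ and expanding, we find

$$\Gamma_{\rm rf}(\omega)=2\Omega_{\rm rf}^2\sum_m\left[\frac{\pi\Delta_mC_v^{(m)}}8+\frac{C_v^{(m)}}{\omega^{1/2}}+\frac{\frac32C_R^{(m)}+\frac23\Delta_mC_w^{(m)}}{\omega^{3/2}}\right]. \tag{24}$$

No $1/\omega$ term appears, since the coefficient of $\Delta_m|A|^2$ is $\pi(\omega+\epsilon)(\omega-\epsilon)/8\omega^2$. The first term of Eq. (24) is a constant offset, of either sign, fixed by $C_v$ and the change of dipole strength. For $Q'=Q$, the dipolar corrections cancel at this order, and the line shape of Ref. [5] is recovered even for nonzero $Q$.

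*Contacts in the Dilute Limit.* At $v_m^{-1}=0$, the solution $u_m$ is normalizable. Equation (9) with $\delta U\to-\delta\epsilon$ gives $R_m^{-1}=\int d^3r\,|u_m|^2>0$. A shallow dimer of binding energy $E_b$ therefore carries $C_v=2R$ and $C_R=-E_bC_v$, just as for short-range forces.

Far from resonance, $C_S$ is given to leading order by the ideal gas. For an isotropic momentum distribution, its pair density at small $r$ is $n^2\langle k_x^2\rangle r^2$. Comparison with Eq. (11) gives $C_S^{(m)}=\frac{4\pi}3Nn\langle k_x^2\rangle$. For aligned dipoles, Eq. (22) becomes

$$n_{\mathbf k}=16\pi^2D^2n^2\langle k_x^2\rangle\frac{\sin^22\theta}{k^6}. \tag{25}$$

This can be checked independently. Second-order perturbation theory in $\tilde V(\mathbf k)=4\pi D(\cos^2\theta-\frac13)$ gives $n_{\mathbf k}=n^2\langle k_x^2\rangle|\nabla\tilde V|^2/k^4$ at large $k$, which equals Eq. (25).

At zero temperature, $\langle k_x^2\rangle=k_F^2/5$, so $\partial E/\partial v_m=Nk_F^5/5\pi$. Through order $k_F^5$, the short-range potential enters $E/N$ only through $v_m(b)$. Since the energy cannot depend on $b$, Eq. (8) and dimensional analysis require

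$$\frac EN=E_F\,e(k_FQ)+\frac{k_F^5}{5\pi}\sum_mv_m(b)-\frac{2\,\mathrm{tr}Q^3}{4725\pi}k_F^5\ln(k_Fb)+\cdots, \tag{26}$$

where we used $\sum_m\tau_m=2\,\mathrm{tr}Q^3/105$. The function $e=3/5+\cdots$ is generated by perturbation theory in $Q$ (see Ref. [16] for the second order) and is independent of the short-range potential.

For aligned dipoles, the last term is $\frac{8}{1575\pi}(k_FD)^3\ln(k_Fb)\,E_F$. It is a dipolar counterpart of Wu's logarithm in the Bose gas [17], but it arises from two-body rather than three-body scattering. As a check, the third-order energy contains the expectation value of $V$ in the first-order wave function $y_1S_m$. This equals $\frac12\sum_mC_S^{(m)}\tau_m\int_{r_0}^{1/k_F}dr/r$, and reproduces the coefficient in Eq. (26).

*Discussion.* At $Q=0$, Eqs. (14), (16), (17), (21), and (24) reduce to the short-range relations of Refs. [5,8]. For $Q\ne0$, the corrections are nonanalytic in $\mathbf k$, so they cannot be absorbed into $v$, $R$, or the contacts.

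For an $m=0$ resonance, the angle-averaged $1/k$ term exceeds the $2C_R/k^4$ term above

$$k_*=\left(\frac{20|C_R|}{\pi|D|C_v}\right)^{1/3}.$$

For $D\sim r_0$ and $|C_R|/C_v\sim k_F^2$, this lies parametrically inside the window $k_F\ll k\ll1/r_0$. The dipole length is about $200$ Bohr radii for $^{167}$Er and $390$ for $^{161}$Dy. With $k_FD=0.1$ and $|C_R|/C_v=E_F$, one finds $k_*\approx3k_F$. A fit with the short-range formula would then misidentify $C_R$.

Faster tails can be treated with the same recursion. A van der Waals term $-\beta^4/r^6$ changes $g_m$ at relative order $(\beta/r)^4$ and adds $-\beta^4Y_m/4r^3$ to $f_m$. By Eq. (18), the latter multiplies the $1/k^2$ tail by $1+\pi\beta^4k/24v$. This is negligible near resonance, as anticipated in Ref. [5]. The dipolar $1/k$ term, in contrast, survives at $v^{-1}=0$.

Two questions remain open here. One is a mathematical proof of Eq. (11) with errors uniform in $N$. The other is the form of the three-body terms needed to control the dipolar adiabatic theorem on resonance.
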